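\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\TT}{\mathbb{T}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\calU}{\mathcal{U}}
\newcommand*{\calE}{\mathcal{E}}
\newcommand*{\calC}{\mathcal{C}}
\newcommand*{\1}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\TV}{TV}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\|}{\|}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{Equilibration of Kinetically Constrained Models after Slow Cooling or a Small Quench}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

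\begin{abstract}
We prove that every kinetically constrained spin model on $\ZZ^d$ returns to equilibrium after a change of temperature, provided that the change is small or is made slowly. This holds for every update family, in every dimension, and at all temperatures above the threshold for a positive spectral gap. In particular it holds for the Fredrickson--Andersen $j$-facilitated models with $j \leq d$ at all positive temperatures. The distance to equilibrium at time $t$ is at most $\exp(-t^{1-o(1)})$. Both cases are deduced from a finite-time criterion: a finitely dependent initial law which comes polynomially close to equilibrium at one large time must converge to it.
\end{abstract}

\section{Introduction, Main Results}

A basic example of a kinetically constrained model is the $j$-facilitated model of Fredrickson and Andersen \cite{FA84}, which was proposed to describe liquids near the glass transition. Each site of $\ZZ^d$ is either vacant or occupied. A site with at least $j$ vacant neighbors refreshes its state at rate one, becoming vacant with probability $q$. The other sites must wait. The equilibrium is a product measure, and small $q$ corresponds to low temperature.

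The natural experiment is to prepare such a system in equilibrium at one temperature and then move it to another. It is expected that the system eventually reaches the new equilibrium whenever both temperatures are in the ergodic regime. This is one of the main open problems about these models; see \cite[Chapter 7]{HT25}. The dynamics is not attractive, it has other stationary measures, and it satisfies no logarithmic Sobolev inequality, so most of the usual tools are unavailable.

The one general tool is the spectral gap, which gives decay like $e^{-\lambda t}$ in $L^2$. But a local observable at time $t$ depends on about $t^d$ initial spins, and on that many sites the density of one product measure with respect to another has $L^2$ norm $e^{\delta t^d}$. If $d=1$ and the temperatures are close then the gap wins. If $d \geq 2$ it loses, however small $\delta$ is. \\

In this paper we solve the problem for all models and in all dimensions in two situations: when the temperature jumps by a small amount, and when it changes by any amount at a small positive speed. We do not settle the case of an instantaneous jump between distant temperatures. For that case we show that convergence follows from an estimate at a single finite time.

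The method is to use the spectral gap only after most of the entropy has been dissipated. We prove a logarithmic Sobolev inequality with an error term which counts badly blocked sites. While such sites are rare, it quickly reduces the entropy of a large box from the order of its volume to much less than its side length. The gap then removes what is left before information can arrive from outside the box.

\subsection{Related work}

The closest earlier result is that of Cancrini, Martinelli, Schonmann and Toninelli \cite{CMST10}. They prove exponential convergence for one-dimensional models with a spectral gap when the initial law is close to equilibrium, by the argument sketched above. The other general result is due to Hartarsky and F.~Toninelli \cite{HT24}. It allows any update family and a wide range of initial densities, but requires $q$ to be close to $1$. \\

More is known for particular constraints. For the East model, convergence holds at all temperatures \cite{CMST10,CFM15,Mar19}, and Chleboun \cite{Chl26} has recently proved linear mixing time bounds for oriented models. For the $1$-facilitated model with $q$ large enough see \cite{BCMRT13,MV19}, and see \cite{GM26} for recent work on ergodicity without monotonicity. To our knowledge no convergence result from a different temperature has been published for, say, the $3$-facilitated model on $\ZZ^3$ with small $q$. \\

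Theorem~\ref{thm:criterion} is in the spirit of Holley's theorem \cite{Hol85} that, for attractive spin systems, fast enough polynomial convergence improves to exponential convergence. The renormalization to an oriented model in Section~\ref{sec:bootstrap} is adapted from the proofs of positivity of the gap in \cite{CMRT08,Har21}. Using a logarithmic Sobolev inequality for an initial period and the gap afterwards is familiar from work on cutoff \cite{LS13}, and the differential inequality we use for this is the one behind spectral profile bounds \cite{GMT06}. For a volume-independent adiabatic theorem in the setting of gapped quantum systems, see \cite{BDF18}.

\subsection{The model and statements of the main theorems}

Let $\abs{x}$ be the $\ell^\infty$ norm on $\ZZ^d$ and let $B_L = \{x \in \ZZ^d : \abs{x} \leq L\}$. In a configuration $\eta \in \{0,1\}^{\ZZ^d}$ we call $x$ \emph{vacant} if $\eta(x)=1$. An \emph{update family} $\calU$ is a finite collection of finite nonempty subsets of $\ZZ^d \setminus \{0\}$, called rules. Fix one, and let $r \geq 1$ be an integer such that every rule is contained in $B_r$. The constraint at $x$ is
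\[ c_x(\eta) = \1\{ \text{there is } U \in \calU \text{ such that every site of } x+U \text{ is vacant} \}. \]

A \emph{schedule} is a measurable function $q(\cdot) \colon [0,\infty) \to [0,1]$. Each site carries an independent Poisson clock of rate one. If the clock at $x$ rings at time $t$ and $c_x = 1$, then the spin at $x$ is replaced by an independent Bernoulli variable of mean $q(t)$. We write $\eta_t$ for the configuration at time $t$ and $\mu_t$ for its law.

If the schedule is a constant $q \in (0,1)$ then the process is reversible with respect to the product measure $\pi_q$ with vacancy density $q$. Let $\lambda(q)$ be the spectral gap of its generator in $L^2(\pi_q)$, and let
\[ q_* = \inf\big( \{ q \in (0,1) : \lambda(q) > 0 \} \cup \{1\} \big). \]
The gap is positive on all of $(q_*,1)$; see Lemma~\ref{lem:gap}. For the $j$-facilitated model with $j \leq d$ we have $q_*=0$ \cite{CMRT08}. In general $q_*$ is the threshold above which the emptying time of the origin in $\calU$-bootstrap percolation has an exponential tail \cite{Har21,HT25}. Our proofs do not use these identifications.

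Set $v = e^2 r (2r+1)^d$; this bounds the speed at which information travels. For a schedule which is eventually equal to $q$, define
\[ \Delta(t) = \sup_{x \in \ZZ^d} \norm*{ \mu_t|_{x+B_{2vt}} - \pi_q|_{x+B_{2vt}} }_{\TV} , \]
where the bar denotes a marginal. We say that the process \emph{equilibrates} if for every $\theta<1$ we have
\[ \Delta(t) \leq \exp(-t^\theta) \quad \text{for all large enough } t . \]
In particular this implies $\mu_t \to \pi_q$ weakly.

Throughout the paper $I$ is an arbitrary compact subinterval of $(q_*,1)$.

\begin{mainthm}
\label{thm:cooling}
There is $\varepsilon_0 = \varepsilon_0(\calU,I)>0$ with the following property. Let $0<\varepsilon \leq \varepsilon_0$, and let $q(\cdot)$ be an $\varepsilon$-Lipschitz schedule with values in $I$ which is constant on $[1/\varepsilon,\infty)$. Then the process started from $\pi_{q(0)}$ equilibrates.
\end{mainthm}

This covers a linear ramp of speed $\varepsilon$ between any two points of $I$. Note the order of limits: the volume is infinite and $\varepsilon$ is fixed while $t \to \infty$.

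Call a measure on $\{0,1\}^{\ZZ^d}$ \emph{$R$-dependent} if the restrictions of the configuration to any two sets at distance greater than $R$ are independent.

\begin{mainthm}
\label{thm:criterion}
Let $A = 2d(d+2)^2$. There is $t_0 = t_0(\calU,I)$ with the following property. Suppose that for some $t \geq t_0$ the initial law is $t$-dependent, the schedule equals a constant $q \in I$ on $[t,\infty)$, and $\Delta(t) \leq t^{-A}$. Then the process equilibrates.
\end{mainthm}

For constant schedules this has the following consequences.

\begin{cor}
\label{cor:quench}
\begin{enumerate}
\item There is $\delta = \delta(\calU,I)>0$ such that, for every $q \in I$, the process with parameter $q$ equilibrates from every product measure whose marginal densities all lie in $[q-\delta,q+\delta]$.
\item The set of pairs $(p,q)$ for which the process with parameter $q$ equilibrates from $\pi_p$ is open in $[0,1] \times (q_*,1)$.
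\end{enumerate}
\end{cor}

\section{Definitions}
\label{sec:definitions}

Unless we say otherwise, constants $C$ may depend on $d$, $\calU$, $I$ and on parameters which have been fixed, and may change from line to line. We write $\gamma = \min_{q \in I} \min(q,1-q)$.

We also run the dynamics on the torus $\TT_N$, which is the box $B_N$ with periodic boundary conditions. The product measure on $\TT_N$ is reversible, and we use the same notation there as on $\ZZ^d$.

\subsection{Propagation of information}

Attach an independent uniform mark in $[0,1]$ to each clock ring, and realize an update at time $t$ by comparing the mark with $q(t)$. Unless stated otherwise, different copies of the process are coupled by using the same clocks and marks.

A \emph{chain} in a time interval is a sequence of sites $x_0, \ldots, x_k$ with $\abs{x_i - x_{i-1}} \leq r$, together with rings at $x_0, \ldots, x_{k-1}$ at strictly decreasing times in that interval. It starts at $x_0$, and its \emph{reach} is $\abs{x_k-x_0}$. Whether some chain in $[s,t]$ starting at $x$ has reach at least $\ell$ depends only on the clocks in $x+B_\ell$. If none does, then the spin at $x$ throughout $[s,t]$ is determined by the configuration at time $s$, the clocks and the marks in $x+B_\ell$.

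\begin{lemma}
\label{lem:speed}
If $\ell \geq v\tau$, then the probability that some chain starting at $x$ in a given interval of length $\tau$ has reach at least $\ell$ is at most $e^{-\ell/v}$. The same holds for chains with increasing times.
\end{lemma}
\begin{proof}
Such a chain has at least $k = \lceil \ell/r \rceil$ steps. The expected number of chains with $k$ steps is at most $(2r+1)^{dk}\tau^k/k! \leq (e(2r+1)^d \tau/k)^k \leq e^{-k}$.
\end{proof}

\subsection{The spectral gap}

Fix $q$, and let $\norm{\cdot}_p$ be the norm of $L^p(\pi_q)$. Let $E_x$ average a function over the spin at $x$, and let $D_x = \mathrm{Id} - E_x$. Since $c_x$ does not depend on the spin at $x$, the update operator
\[ K_x = \mathrm{Id} - c_x D_x \]
is an orthogonal projection. The generator is $\mathcal{L}_q = \sum_x (K_x - \mathrm{Id})$, and we denote its semigroup by $P_t$. For a set of sites $\Lambda$ let
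\[ \calE_\Lambda(g) = \sum_{x \in \Lambda} \norm{c_x D_x g}_2^2 , \]
and omit $\Lambda$ when the sum is over all sites. Then $\lambda(q)$ is the infimum of $\calE(g)/\Var(g)$ over nonconstant local functions, and
\begin{equation}
\label{eq:gap}
\norm{P_t g - \pi_q g}_2 \leq e^{-\lambda(q) t} \norm{g}_2 \quad \text{for all } g \in L^2(\pi_q).
\end{equation}

We need the gap to be bounded below on $I$. This follows from an elementary comparison.

\begin{lemma}
\label{lem:gap}
If $0<p<q<1$ then $\lambda(q) \geq \lambda(p)$. In particular $\lambda \coloneqq \inf_{q \in I} \lambda(q) > 0$.
\end{lemma}
\begin{proof}
Write $\eta = \eta' \vee \zeta$, where $\eta' \sim \pi_p$ and $\zeta \sim \pi_s$ are independent and $(1-p)(1-s) = 1-q$. Then $\eta \sim \pi_q$ and
\[ \EE \Var(\eta(x) \mid \zeta) = p(1-q) = \tfrac{p}{q} \Var(\eta(x)) . \]
Let $g$ be a local function of $\eta$. Expanding it in the orthogonal basis $\prod_{x \in S}(\eta(x)-q)$ shows that $\Var(\EE[g \mid \zeta]) \leq (1-p/q)\Var(g)$. Now fix $\zeta$, apply the Poincar\'e inequality in $\eta'$, and use $c_x(\eta') \leq c_x(\eta)$. With $\nabla_x g$ denoting the change in $g$ when the spin at $x$ is flipped, we get
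\[ \lambda(p) \tfrac{p}{q} \Var(g) \leq \lambda(p)\, \EE \Var(g \mid \zeta) \leq p(1-q) \sum_x \pi_q\big( c_x (\nabla_x g)^2 \big) = \tfrac{p}{q} \calE(g). \qedhere \]
\end{proof}

\subsection{Measuring blockage}

A site whose constraint fails can usually be updated after a short rearrangement nearby. The next result says that the exceptions can be given any polynomially small probability, at an arbitrarily small polynomial cost. It is proved in Section~\ref{sec:bootstrap}.

\begin{prop}
\label{prop:local}
Let $\kappa, M>0$. For all large enough $n$ there are $\rho \leq C \log n$ and an event $G$, depending only on the spins in $B_\rho \setminus \{0\}$, such that for all $q \in I$ and $g \in L^2(\pi_q)$
\[ \pi_q(G^c) \leq n^{-M} \qquad \text{and} \qquad \norm{\1_G D_0 g}_2^2 \leq n^\kappa \, \calE_{B_\rho}(g). \]
\end{prop}

Let $G_x$ be the translate of $G$ to $x$. By conditioning on the spins outside $x+B_{\rho+r}$, the proposition also applies at each site of $\TT_N$ when $N > \rho+r$. On such a torus we define the number of blocked sites
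\[ V = \sum_{x \in \TT_N} \1_{G_x^c} . \]
As usual, $\Ent(f) = \pi_q(f \log f) - \pi_q(f) \log \pi_q(f)$.

\begin{cor}
\label{cor:lsi}
There is $\alpha = \alpha(I)$ such that, in this setting, every function $g$ on $\{0,1\}^{\TT_N}$ satisfies
\[ \Ent(g^2) \leq \alpha n^\kappa \abs{B_\rho} \, \calE(g) + \alpha \, \pi_q(V g^2) . \]
\end{cor}
\begin{proof}
The logarithmic Sobolev inequality for Bernoulli product measures \cite{DSC96} states that $\Ent(g^2) \leq \alpha \sum_x \norm{D_x g}_2^2$, with $\alpha$ depending only on $\gamma$. Since $G_x$ does not depend on the spin at $x$,
\[ \norm{D_x g}_2^2 = \norm{\1_{G_x} D_x g}_2^2 + \norm{D_x (\1_{G_x^c} g)}_2^2 \leq n^\kappa \calE_{x+B_\rho}(g) + \norm{\1_{G_x^c} g}_2^2 . \]
Now sum over $x$.
\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}

The theorem comes from iterating the following step.

\begin{prop}
\label{prop:step}
For each $b \geq d+2$ there is $t_1 = t_1(\calU,I,b)$ such that the following holds for $t \geq t_1$. Suppose the initial law is $t$-dependent, the schedule equals $q \in I$ on $[t,\infty)$, and $\Delta(t) \leq t^{-2db}$. Then
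\[ \Delta(n) \leq \exp(-n/t^{d+1}) \quad \text{for all } n \in [t^{d+2}, t^b] . \]
\end{prop}

The proof has three stages. During $[t,2t]$ the number of blocked sites is very unlikely to be large, because distant regions have not yet interacted. This forces the entropy at time $2t$ to be much less than $n$. The remaining time is then long enough for \eqref{eq:gap} to be useful.

\begin{proof}[Proof of proposition]
We take $t$ to be large throughout. The hypotheses are preserved if the initial law is translated, so it is enough to compare $\mu_n$ with $\pi_q$ on $B_{2vn}$. Apply Proposition~\ref{prop:local} with $\kappa = 1/(2b)$ and $M = 2d+3$. Then $n^\kappa \leq \sqrt{t}$ and $\rho \leq C \log t \leq t$.

Let $L = \lceil 3vn \rceil + 1$ and $\TT = \TT_{3L}$. Define a process $\xi$ on $\TT$ as follows. It starts from $\eta_0|_{B_{3L}}$ and uses the same schedule, clocks and marks as $\eta$. At time $t$, its spins outside $B_{2L}$ are replaced by new independent Bernoulli variables of mean $q$. By Lemma~\ref{lem:speed},
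\begin{equation}
\label{eq:agree}
\PP\big( \xi_t|_{B_{2L}} \ne \eta_t|_{B_{2L}} \ \text{ or } \ \xi_{2t}|_{B_L} \ne \eta_{2t}|_{B_L} \big) \leq C n^d e^{-n} .
\end{equation}
In particular, on every ball of radius $2vt$ in $\TT$, the law of $\xi_t$ is within total variation distance $n^{-2d} + Cn^de^{-n}$ of $\pi_q$. \\

\emph{Few sites are blocked.} Partition $\TT$ into boxes, called cells, with side lengths between $t/3$ and $t$. For a cell $Q$, let $Q^+$ be the set of sites within distance $t$ of $Q$. Let $F_Q$ be the event that at least one of the following occurs:
\begin{itemize}
\item some chain on $\TT$ in $[0,2t]$ which starts in $Q^+$ has reach at least $2vt$;
\item $\xi_s \notin G_x$ for some $x \in Q$ and $s \in [t,2t]$.
\end{itemize}

To bound $\PP(F_Q)$, first consider a stationary process on $\TT$. It can enter $G_x^c$ only when a clock in $x+B_\rho$ rings, and each update preserves $\pi_q$. So the probability that it visits $\bigcup_{x \in Q} G_x^c$ during $[t,2t]$ is at most
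\[ \abs{Q} \big( 1 + t\abs{B_\rho} \big) n^{-M} \leq C t^{2d+1} n^{-M} \leq C n^{-2d-1} . \]
At time $t$, couple this process optimally with $\xi$ on a ball of radius $2vt$ centered in $Q$. If they agree on that ball, then they agree on $Q^+$ throughout $[t,2t]$ unless a chain in that interval starting in $Q^+$ has reach at least $vt$. Hence
\[ \PP(F_Q) \leq n^{-2d} + Cn^de^{-n} + Cn^{-2d-1} + Ct^de^{-t} \leq 2n^{-2d} . \]

The event $F_Q$ is determined by the initial spins, replacement spins, clocks and marks within distance $(2v+1)t$ of $Q$. The initial configuration is also $t$-dependent for the torus metric, since that metric is no larger than the one on $\ZZ^d$. We can therefore split the cells into $J = J(d,r)$ classes so that the events $F_Q$ within each class are independent.

Let $m = \lceil 2n/t^{d+1} \rceil$. The probability that at least $m$ of the events in a given class occur is at most $(2n^{-2d}\abs{\TT})^m \leq e^{-m}$. Setting $V_0 = Jmt^d$, we conclude that
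\begin{equation}
\label{eq:fewblocked}
\PP\big( V(\xi_s) > V_0 \text{ for some } s \in [t,2t] \big) \leq Je^{-m} .
\end{equation}
Note that $V_0 \leq Cn/t$. \\

\emph{The entropy drops.} For $s \in [0,t]$ define
\[ u_s(\omega) = \frac{\PP\big( \xi_{t+s} = \omega \text{ and } V(\xi_{s'}) \leq V_0 \text{ for all } s' \in [t,t+s] \big)}{\pi_q\{\omega\}} . \]
This function is nonzero, is supported on $\{V \leq V_0\}$, and satisfies $\norm{u_s}_1 \leq 1$. By reversibility $\partial_s u_s = \1_{\{V \leq V_0\}} \mathcal{L}_q u_s$. So the R\'enyi entropy $y(s) = \log \norm{u_s}_2^2$ satisfies
\[ y'(s) = -2\, \calE(u_s)/\norm{u_s}_2^2 . \]
Jensen's inequality for the probability measure proportional to $u_s^2 \pi_q$ gives
\[ \frac{\Ent(u_s^2)}{\norm{u_s}_2^2} \geq \log \frac{\norm{u_s}_2^2}{\norm{u_s}_1^2} \geq y(s) . \]
Combining these with Corollary~\ref{cor:lsi}, we get
\[ y'(s) \leq -\frac{2}{a} \big( y(s) - \alpha V_0 \big), \qquad \text{where } a = \alpha \sqrt{t}\, \abs{B_\rho} \leq C \sqrt{t}\, (\log t)^d . \]
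Initially $y(0) \leq \abs{\TT} \log(1/\gamma) \leq Ct^{db}$. Therefore
\begin{equation}
\label{eq:entropy}
y(t) \leq \alpha V_0 + Ct^{db} e^{-2t/a} \leq \alpha V_0 + 1 \leq Cn/t .
\end{equation}

\medskip
\emph{The gap takes over.} Let $\eta'$ be the process on $\ZZ^d$ which starts at time $2t$ from $\xi_{2t}$ on $B_L$ and from an independent sample of $\pi_q$ elsewhere. By \eqref{eq:agree} and Lemma~\ref{lem:speed}, we have $\eta'_n = \eta_n$ on $B_{2vn}$ except with probability $Cn^de^{-n}$.

Let $w$ be the conditional expectation of $u_t$ given the spins in $B_L$, viewed as a local function on $\{0,1\}^{\ZZ^d}$. Then $\norm{w}_2 \leq \norm{u_t}_2$. By \eqref{eq:fewblocked}, the law of $\eta'_{2t}$ is the sum of $w\pi_q$ and a positive measure of mass at most $Je^{-m}$. By reversibility and \eqref{eq:gap}, the total variation distance between the law of $\eta'_n$ and $\pi_q$ is thus at most
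\[ Je^{-m} + \norm{P_{n-2t} w - \pi_q w}_2 \leq Je^{-m} + e^{-\lambda(n-2t)} e^{y(t)/2} . \]
Using \eqref{eq:entropy}, we obtain
\[ \Delta(n) \leq Je^{-m} + e^{-\lambda n/2} + Cn^de^{-n} . \]
Since $m \geq 2n/t^{d+1}$ and $n/t^{d+1} \geq t$, this is at most $\exp(-n/t^{d+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $D = d+2$, so that $A = 2dD^2$. Choose $t_0 \geq t_1(\calU,I,D^2)$ with $t_0 \geq 2$ so that $\exp(-n^{1/D}) \leq n^{-A}$ for all $n \geq t_0$.

Under the hypotheses of the theorem, the proposition with $b = D^2$ gives
\[ \Delta(n) \leq \exp(-n/t^{D-1}) \leq \exp(-n^{1/D}) \quad \text{for } n \in [t^D, t^{D^2}] . \]
In particular the hypotheses hold again with $t^D$ in place of $t$. By induction, $\Delta(n) \leq \exp(-n^{1/D})$ for all $n \geq t^D$.

Now let $\theta<1$, and pick $b \geq D$ with $(d+1)/b \leq 1-\theta$. For all large $n$, the time $s = n^{1/b}$ satisfies $\Delta(s) \leq \exp(-s^{1/D}) \leq s^{-2db}$. Applying the proposition at time $s$ gives $\Delta(n) \leq \exp(-n^{1-(d+1)/b}) \leq \exp(-n^\theta)$.
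\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quench}]
For the first part, couple the initial configuration site by site with a sample of $\pi_q$. Lemma~\ref{lem:speed} gives
\[ \Delta(t) \leq \delta \abs{B_{3vt}} + \abs{B_{2vt}} e^{-t} . \]
Choose $t \geq t_0$ so that the second term is at most $t^{-A}/2$, and then choose $\delta$ so that the first is too. Theorem~\ref{thm:criterion} now applies.

For the second part, suppose that the process equilibrates for the pair $(p,q)$. Take $I$ to contain $q$ in its interior, and pick $t \geq t_0(\calU,I)$ with $\Delta(t) < t^{-A}$. The law $\mu_t$ is shift-invariant, and by Lemma~\ref{lem:speed} its marginal on $B_{2vt}$ is a uniform limit of the corresponding marginals for finite systems. Hence $\Delta(t)$ is continuous in $(p,q)$, and Theorem~\ref{thm:criterion} applies to all nearby pairs.
\end{proof}

\section{Slowly varying schedules}

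Write $P_{s,t}$ for the transition operator from time $s$ to time $t$. For a signed measure on a finite set, let $\norm{\cdot}_1$ be the sum of the absolute values of its masses.

We first show that a perturbation of a single spin is forgotten even when the schedule is not quite constant. The point is that the error can be made smaller than any power of the variation of the schedule.

\begin{lemma}
\label{lem:forget}
Let $m \geq 1$ be an integer, let $T \geq 1$, and set $\ell = \lceil vT \rceil + r$. Let $p \in I$ and $0<\delta \leq \gamma/2$, and suppose that $\abs{q(s)-p} \leq \delta$ for $s \in [0,T]$. Let $\varphi(\eta) = \eta(0)-p$. Then on any torus $\TT = \TT_N$ with $N \geq 4(m+2)\ell$,
\[ \norm{(\varphi \pi_p) P_{0,T}}_1 \leq \big( \gamma^{-1} \delta T \abs{B_{4(m+1)\ell}} \big)^{m+1} + \gamma^{-m} \big( e^{-\lambda T/(2m+2)} + 4\abs{\TT} e^{-T} \big) . \]
\end{lemma}

\begin{proof}
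All densities and operators in this proof refer to $\pi_p$. Let $\delta' = \delta/\gamma \leq 1/2$. Declare each ring to be \emph{exceptional} with probability $\delta'$ and \emph{ordinary} otherwise. The law of the process is unchanged if ordinary rings use the parameter $p$ and an exceptional ring at time $s$ uses the parameter $p + (q(s)-p)/\delta' \in [0,1]$.

Given the rings and their types, the density $f$ of the evolved signed measure is obtained from $\varphi$ by applying one operator for each ring, in chronological order. For an ordinary ring at $x$ the operator is $K_x$. For an exceptional ring it has the form
\[ Hg = (1-c_x) g + c_x\, h\, E_x g , \]
where $h$ is a probability density depending only on the spin at $x$. All of these operators are positive and preserve integrals, so they contract $L^1$. The operators $K_x$ also contract $L^2$ and $L^\infty$, and each $H$ has norm at most $1/\gamma$ on these spaces.

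The probability that there are more than $m$ exceptional rings in $B_{4(m+1)\ell} \times [0,T]$ is at most the first term of the claimed bound, and we always have $\norm{f}_1 \leq 1$. So fix a set of exceptional rings with at most $m$ in this region, and let $\EE$ denote the average over the ordinary rings. It is enough to bound $\norm{\EE f}_1$ by the second term. \\

For some $j \in \{0,\ldots,m\}$ there are no exceptional rings in $B_{4(j+1)\ell} \setminus B_{4j\ell}$. Let $f_{\mathrm{in}}$ be obtained from $\varphi$ by using only the rings in $B_{(4j+1)\ell}$. Let $f_{\mathrm{out}}$ be obtained from the constant function $1$ by using only the rings outside $B_{(4j+3)\ell}$. These two random functions are independent, and they depend on two fixed disjoint sets of spins. Moreover $\norm{f_{\mathrm{in}}}_\infty \leq \gamma^{-m}$, and $f_{\mathrm{out}}$ is a probability density.

Let $Z$ be the event that no chain of ordinary rings with increasing times in $[0,T]$ has reach at least $vT$. By Lemma~\ref{lem:speed}, $\PP(Z^c) \leq \abs{\TT}e^{-T}$. We claim that
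\[ f = f_{\mathrm{in}} f_{\mathrm{out}} \quad \text{on } Z. \]
Indeed, $K_x$ fixes any function which does not depend on the spin at $x$, and any of our operators at $x$ can introduce dependence only on spins in $x+B_r$. So on $Z$, at every stage of the construction, the inner factor depends only on spins in $B_{(4j+1)\ell}$ and the outer factor only on spins outside $B_{(4j+3)\ell}$. Each operator at $x$ commutes with multiplication by a function which does not depend on the spin at $x$. The claim follows by induction over the rings. Consequently
\[ \norm{\EE f}_1 \leq \norm{\EE f_{\mathrm{in}} \cdot \EE f_{\mathrm{out}}}_1 + 2\gamma^{-m} \PP(Z^c) \leq \norm{\EE f_{\mathrm{in}}}_1 + 2\gamma^{-m} \abs{\TT} e^{-T} . \]

Finally, we compare $f_{\mathrm{in}}$ with its analog on $\ZZ^d$. Extend the ordinary clocks to $\ZZ^d$, and let $f'$ be obtained from $\varphi$ by using all ordinary rings together with the $k \leq m$ exceptional rings in $B_{4j\ell}$. As above, $f' = f_{\mathrm{in}}$ except with probability at most $\abs{\TT}e^{-T}$, and $\norm{f'}_\infty \leq \gamma^{-m}$. On the other hand,
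\[ \EE f' = P_{\tau_k} H_k P_{\tau_{k-1}} \cdots H_1 P_{\tau_0} \varphi, \qquad \text{where } \tau_0 + \cdots + \tau_k = (1-\delta')T . \]
Here $P_\tau$ is the semigroup on $\ZZ^d$ with parameter $p$. Every intermediate function has mean zero, and some $\tau_i$ is at least $T/(2m+2)$. So \eqref{eq:gap} gives $\norm{\EE f'}_2 \leq \gamma^{-m} e^{-\lambda T/(2m+2)}$. Adding the errors completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cooling}}

Let $t = 2/\varepsilon$, let $q = q(1/\varepsilon)$, and work on the torus $\TT = \TT_N$ with $N = \lceil 3vt \rceil + 1$. For $s \in [0,1/\varepsilon]$ let
\[ \nu_s = \pi_{q(s)} P_{s,t} . \]
Then $\nu_0$ is the law at time $t$ of the torus process started from $\pi_{q(0)}$, while $\nu_{1/\varepsilon} = \pi_q$. The map $s \mapsto \nu_s$ is Lipschitz. Since $\partial_s P_{s,t} = -\mathcal{L}_{q(s)} P_{s,t}$ and $\pi_{q(s)} \mathcal{L}_{q(s)} = 0$, for almost every $s$ we have
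\[ \frac{d}{ds} \nu_s = \frac{q'(s)}{q(s)(1-q(s))} \sum_{x \in \TT} \big[ (\eta(x) - q(s))\, \pi_{q(s)} \big] P_{s,t} . \]

We bound each summand by applying Lemma~\ref{lem:forget} on the interval $[s,s+T]$, with
\[ p = q(s), \qquad T = \varepsilon^{-1/(2d+4)}, \qquad \delta = \varepsilon T, \qquad m = 2(A+d+1) . \]
The hypotheses of the lemma hold when $\varepsilon$ is small, and the further evolution from time $s+T$ to time $t$ does not increase $\norm{\cdot}_1$. The first term of its bound is at most $(C\varepsilon T^{d+2})^{m+1} = (C\sqrt{\varepsilon})^{m+1}$. The others decay faster than any power of $\varepsilon$.

Since $\abs{\TT} \leq C\varepsilon^{-d}$ and $\int_0^{1/\varepsilon} \abs{q'(s)}\, ds \leq 1$, it follows that
\[ \norm{\nu_0 - \pi_q}_1 \leq C\varepsilon^{-d} \varepsilon^{(m+1)/2} \leq C\varepsilon^{A+1} . \]
By Lemma~\ref{lem:speed} and shift-invariance, the process on $\ZZ^d$ therefore satisfies
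\[ \Delta(t) \leq C\varepsilon^{A+1} + \abs{B_{2vt}} e^{-t} . \]
For small enough $\varepsilon$ this is at most $t^{-A}$, and also $t \geq t_0$. The result now follows from Theorem~\ref{thm:criterion}. \qed

\section{Proofs of statements involving bootstrap percolation}
\label{sec:bootstrap}

It remains to prove Proposition~\ref{prop:local}. Call a flip of the spin at $x$ \emph{legal} if $c_x=1$. Given a configuration and a finite set $\Lambda$, say that $x \in \Lambda$ \emph{can be emptied inside $\Lambda$} if, after all sites outside $\Lambda$ are made occupied, some sequence of legal flips from $0$ to $1$ in $\Lambda$ leaves $x$ vacant. The sequence may be empty. Because the constraints are increasing, these flips are legal whatever the spins outside $\Lambda$ are.

The next two lemmas are known in substance; see \cite{BBMS24} for the first and \cite{CMRT08} for the second. We include short proofs. Recall that we are assuming $\lambda>0$.

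\begin{lemma}
\label{lem:halfspace}
There are a rule $U_0 \in \calU$ and a primitive vector $u \in \ZZ^d$ such that $\langle u,z \rangle < 0$ for all $z \in U_0$.
\end{lemma}
\begin{proof}
If not, then every rule contains $0$ in its convex hull. Let $W$ be the union of the rules, and let $Y$ be the set of lattice points of the form $\sum_{z \in W} t_z z$ with all $t_z \in [0,1]$. This set is finite and nonempty.

Take $x = \sum_z t_z z \in Y$ and $U \in \calU$, and write $0 = \sum_{z \in U} a_z z$ as a convex combination. Subtracting from $(t_z)$ the largest multiple of $(a_z)$ which keeps it nonnegative, we may assume that $t_z=0$ for some $z \in U$. Then $x+z \in Y$.

So no site of $Y$ can flip while all the others are occupied. The indicator that all of $Y$ is occupied then has zero Dirichlet form and positive variance, which contradicts $\lambda>0$.
\end{proof}

\begin{lemma}
\label{lem:emptying}
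For all large $\ell$ and all $q \in I$, the $\pi_q$-probability that $0$ cannot be emptied inside $B_\ell$ is at most $Ce^{-2\lambda\ell/v}$.
\end{lemma}
\begin{proof}
Call this event $X$. Let $\tau = \ell/v$ and $g(\eta) = \eta(0)$. If the process starts in $X$ and the sites outside $B_\ell$ are held occupied, then the origin never becomes vacant. By Lemma~\ref{lem:speed} it follows that $P_\tau g \leq e^{-\tau}$ on $X$. Hence, once $e^{-\tau} \leq \gamma/2$,
\[ (\gamma/2)^2\, \pi_q(X) \leq \norm{P_\tau g - q}_2^2 \leq e^{-2\lambda\tau} . \qedhere \]
\end{proof}

\subsection{An oriented block structure}

Proposition~\ref{prop:local} is unaffected, apart from constants, by a change of coordinates in $\mathrm{GL}_d(\ZZ)$. By Lemma~\ref{lem:halfspace} we may therefore assume, after enlarging $r$, that some rule $U_0$ is contained in $\{z : z_d \leq -1\}$. We call $x_d$ the height of $x$, and we call the other coordinates horizontal.

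Let $\ell \geq r$ be a large integer and let $a = 20dr\ell$. For $j \in \ZZ$, \emph{layer $j$} is the set of sites with $4j\ell \leq x_d < 4(j+1)\ell$. Its \emph{middle slab} is the set with $(4j+1)\ell \leq x_d < (4j+2)\ell$. Partition layer $j$ into \emph{bricks} by cutting each horizontal coordinate into half-open intervals at the points of $ja + da\ZZ$. Thus successive layers are staggered.

The \emph{core} of a brick is the set of sites $x$ in the middle slab such that $x+B_\ell$ is contained in the brick. A brick is \emph{good} if every site of its core can be emptied inside the brick, and \emph{bad} otherwise. Under $\pi_q$ the bricks are bad independently. By Lemma~\ref{lem:emptying}, each is bad with probability at most some $\beta = \beta(\ell)$, uniformly over $q \in I$, where $\beta(\ell) \to 0$ as $\ell \to \infty$.

For a brick $R$ in layer $j$, let $N(R)$ be the set of bricks in layers $j-1, \ldots, j-d$ whose horizontal projections meet that of $R$. Note that $\abs{N(R)} \leq d2^{d-1}$. Let $X_R$ be the event that all bricks in $N(R)$ are good, and let $D_R = \mathrm{Id} - \prod_{x \in R} E_x$.

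\begin{lemma}
\label{lem:brick}
Let $R^+$ be the set of sites within distance $C\ell$ of $R$, for a suitable constant $C$. There is $C_\ell$ such that for all $q \in I$ and $g \in L^2(\pi_q)$
\[ \norm{\1_{X_R} D_R g}_2^2 \leq C_\ell\, \calE_{R^+}(g) . \]
\end{lemma}
\begin{proof}
Fix $x \in R$. In each horizontal coordinate, the cuts of the $d$ layers below $R$ form the $d$ cosets of $da\ZZ$ in $a\ZZ$. So each of the $d-1$ horizontal coordinates of $x$ is at distance less than $a/2$ from a cut in at most one of these layers. Hence some layer has no such cut. Since $a/2-1 \geq 4(d+1)r\ell + \ell$, that layer contains a brick $R' \in N(R)$ whose core includes all sites of the middle slab within horizontal distance $4(d+1)r\ell$ of $x$.

On $X_R$ we can empty the core of $R'$ by legal flips inside $R'$. The middle slab has thickness at least $r$, and $x$ is at most $4(d+1)\ell$ above it. So by applying the rule $U_0$ at successive heights, losing a horizontal distance $r$ each time, we can make all of $x+U_0$ vacant. None of these flips relies on the spin at $x$. We can therefore flip $x$ and then undo them in reverse order.

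This joins each configuration in $X_R$ to its flip at $x$ by a legal path which changes only spins in $R^+$. The length of the path, the ratio of the weights of any two configurations on it, and the number of paths which use a given flip are all bounded in terms of $\abs{R^+}$ and $\gamma$. The Cauchy--Schwarz inequality thus bounds $\norm{\1_{X_R} D_x g}_2^2$ by a constant, depending on $\ell$, times $\calE_{R^+}(g)$.

Finally, $X_R$ does not depend on the spins in $R$, so the Efron--Stein inequality gives $\norm{\1_{X_R} D_R g}_2^2 \leq \sum_{x \in R} \norm{\1_{X_R} D_x g}_2^2$.
\end{proof}

\subsection{Updating a blocked site (Proof of Proposition \ref{prop:local})}

Take $\ell$ large enough that $\beta \leq 1/2$, and let $R_0$ be the brick containing the origin. Let $\calC$ be the set of bricks which can be reached from $R_0$ by one or more steps, where each step goes from a brick $R$ to a bad brick in $N(R)$. For an integer $k$ to be chosen below, define
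\[ G = \{ \abs{\calC} \leq k \} . \]
This event depends only on bricks which are below $R_0$ and within $k+1$ steps of it. Choose $\rho \leq C\ell(k+1)$ so that $B_\rho$ contains $R^+$ for all of these bricks and for $R_0$.

Let $C_0 = 2^{d2^{d-1}}$. The number of possible values of $\calC$ of size $j$ is at most $C_0^{j+1}$. To see this, explore such a set from $R_0$ and record, for each of the $j+1$ bricks $R$ visited, which members of $N(R)$ belong to it. If $G$ fails, then some set of this kind of size $k+1$ consists of bad bricks. Therefore
\begin{equation}
\label{eq:probG}
\pi_q(G^c) \leq C_0 (C_0\beta)^{k+1} .
\end{equation}

Now let $\eta \sim \pi_q$, and let $\tilde\eta$ be obtained from $\eta$ by resampling the spin at the origin. Then
\[ \norm{\1_G D_0 g}_2^2 = \frac{1}{2} \sum_{\abs{S} \leq k} \EE\big[ \1_{\{\calC = S\}} (g(\eta) - g(\tilde\eta))^2 \big] , \]
where the sum is over possible values of $\calC$. Fix such a set $S = \{R_1, \ldots, R_j\}$, listed in order of nondecreasing height. For each $i$, take an independent sample of $\pi_q$ on $R_i$ conditioned to be good. Let $\eta^i$ and $\tilde\eta^i$ be obtained from $\eta$ and $\tilde\eta$ by substituting the first $i$ of these samples, and consider the path
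\[ \eta = \eta^0,\ \eta^1,\ \ldots,\ \eta^j,\ \tilde\eta^j,\ \ldots,\ \tilde\eta^1,\ \tilde\eta^0 = \tilde\eta . \]

Each of its $2j+1$ steps changes spins in a single brick $R$. On the event $\{\calC = S\}$, the event $X_R$ holds at that step: any originally bad brick in $N(R)$ belongs to $S$ and is lower than $R$, so it currently holds a good sample.

If we do not restrict to $\{\calC=S\}$, the joint law of the two configurations in a step has density at most $(1-\beta)^{-j} \leq 2^j$ with respect to the law of a sample of $\pi_q$ together with its resampling on $R$. For the middle step, the resampling is at the origin only, and $\norm{\1_{X_{R_0}} D_0 g}_2 \leq \norm{\1_{X_{R_0}} D_{R_0} g}_2$. So the expected squared increment of $g$ over any one step, restricted to $\{\calC=S\}$, is at most $2^{j+1} \norm{\1_{X_R} D_R g}_2^2$. By Cauchy--Schwarz and Lemma~\ref{lem:brick},
\begin{equation}
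\label{eq:costG}
\norm{\1_G D_0 g}_2^2 \leq \sum_{j=0}^k C_0^{j+1} (2j+1)^2\, 2^j\, C_\ell\, \calE_{B_\rho}(g) \leq C_\ell\, C_1^{k+1} \calE_{B_\rho}(g) ,
\end{equation}
where $C_1>1$ depends only on $d$.

It is important that $C_0$ and $C_1$ do not depend on $\ell$. Let $\sigma = \kappa/(2\log C_1)$, and fix $\ell$ so large that $(C_0\beta)^\sigma \leq e^{-M-1}$. Given $n$, take $k = \lfloor \sigma \log n \rfloor$. Then $\rho \leq C\log n$, the right-hand side of \eqref{eq:probG} is at most $C_0 n^{-M-1}$, and the constant in \eqref{eq:costG} is at most $C_\ell C_1 n^{\kappa/2}$. For large $n$ these are the required bounds. \qed

\end{document}
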